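\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.}\hskip 8pt}
\def\qed{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of the correspondence between the transfer operators
of the Kac-Baker model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When a dynamical zeta function is a quotient of Fredholm determinants, its
zeros and poles can be studied through the eigenvalues of a transfer
operator. The Kac-Baker model (\cite{Ka59}, \cite{Ba61}), an Ising chain in
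which spins at distance $n$ are coupled with strength $\lambda^n$, has two
operators which serve this purpose. Here $\lambda=e^{-\gamma}$ with
$\gamma>0$, and we absorb the coupling constant into the inverse temperature
$\beta$.

The first one goes back to M.\ Kac \cite{Ka66} and, for periodic boundary
conditions, to M.\ Gutzwiller \cite{Gu82}. It is the integral operator
$\cG_\beta$ on $L^2(\R,d\xi)$ with kernel
\begin{equation}\label{Kac}
\cG_\beta(\xi,\eta)
=\frac{e^{-\beta/2}\,w(\xi)w(\eta)}{\sqrt{\pi\lambda\sinh\gamma}}
\exp\left(-\frac14\left(\tanh\frac\gamma2\right)(\xi^2+\eta^2)
-\frac{(\xi-\eta)^2}{4\sinh\gamma}\right),
\end{equation}
where $w(\xi)=\sqrt{\cosh(\sqrt\beta\,\xi)}$. The second one is the Ruelle
operator (see \cite{Ru68}, \cite{Ma80})
\begin{equation}\label{Ruelle}
\cL_\beta F(z)=e^{\beta z}F(\lambda z+\lambda)+e^{-\beta z}F(\lambda z-\lambda).
\end{equation}
It acts on the space $B(D)$ of functions holomorphic in a disc $D=\{|z|<r\}$,
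$r>\lambda/(1-\lambda)$, and continuous on $\overline D$, with the supremum
norm.

B.\ Moritz \cite{Mo89} deduced the equality of the two spectra from trace
formulas, an argument which does not relate the eigenfunctions (see the
account in \cite{HiMa01}). J.\ Hilgert and D.\ Mayer
\cite[Theorem 4.10]{HiMa01} proved for real $\beta$ that the eigenvalues
agree with multiplicities, and that the eigenfunctions are exchanged by two
explicit integral transforms. They expand the kernel in Hermite functions by
Mehler's formula, pass to Fock space by the unitary Segal-Bargmann transform,
and compute the image of the multiplication by $w^2$ with creation operators.
They follow the same route for sums of exponential interactions in
\cite{HiMa02}. Transfer operators on Fock spaces for wider classes of
interactions are studied in \cite{Ri06} and \cite{HiRi08}.

The purpose of this note is to prove the theorem of Hilgert and Mayer without
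that apparatus. The point is that the two operators need not be conjugated.
It is enough to have a map $T$ in one direction which satisfies
$T\cG_\beta=\cL_\beta T$, is injective and has dense range. The Fredholm
alternative then forces $T$ to be bijective on the eigenspaces. The
intertwining relation comes down to one Gaussian integral, and the formula
for the inverse comes down to Fourier inversion. No Hermite expansion, unitary
transform, unbounded operator or trace formula occurs. The argument works
directly on $B(D)$, and it covers complex $\beta$ and generalized
eigenfunctions at no extra cost. The result is Theorem \ref{main}. In Section
\ref{Fock} we transfer it to Fock space, which is where $\cL_\beta$ acts in
the proof of \cite{HiMa01}.

The ingredients, taken one at a time, are known. The map $T$ is the one found
by Hilgert and Mayer, a weighted form of Bargmann's transform \cite{Bar61}.
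The link between (\ref{Kac}) and the Ornstein-Uhlenbeck process is due to Kac,
and (\ref{Gauss}) below is the classical action of that process on the
generating function of the Hermite polynomials. Lemma \ref{Fredholm} is a
version of a standard intertwining argument, see S.\ Grabiner \cite{Gr81}.
O.\ Bandtlow and O.\ Jenkinson \cite{BaJe08} used that argument to compare a
transfer operator on different spaces of holomorphic functions. What we
contribute is the way these are combined. All steps are proved below from
textbook analysis.

\section{The Transfer Operators and a Gaussian Integral}

Let $\beta\in\C$. We fix a square root $b=\sqrt\beta$ and a measurable square
root $w(\xi)$ of $\cosh(b\xi)$, the positive one if $\beta\ge0$. Since
$|w(\xi)|^2\le e^{|b\xi|}$, the kernel (\ref{Kac}) is square integrable, so
$\cG_\beta$ is compact. The maps $z\mapsto\lambda z\pm\lambda$ send
$\overline D$ into $D$, so $\cL_\beta$ is compact by Montel's theorem.

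Inserting $\tanh\frac\gamma2=\frac{1-\lambda}{1+\lambda}$ and
$\sinh\gamma=\frac{1-\lambda^2}{2\lambda}$ into (\ref{Kac}) gives
\begin{equation}\label{OU}
\cG_\beta(\xi,\eta)=2e^{-\beta/2}\,w(\xi)w(\eta)\,e^{(\eta^2-\xi^2)/4}\,
p(\eta-\lambda\xi),
\end{equation}
where $p$ is the normal density with mean $0$ and variance $1-\lambda^2$. For
$u\in\C$ set $E(u,\xi)=e^{u\xi-u^2/2}$. The Gaussian integral
$\int_\R e^{ut}p(t)\,dt=e^{(1-\lambda^2)u^2/2}$ says that
\begin{equation}\label{Gauss}
\int_\R p(\eta-\lambda\xi)\,E(u,\eta)\,d\eta=E(\lambda u,\xi).
\end{equation}
With $c=(2\pi)^{-1/4}$ we define, for $z\in\C$ and $f\in L^2(\R)$,
\[
k_z(\xi)=c\,w(\xi)e^{-\xi^2/4}E(bz,\xi),\qquad
Tf(z)=\int_\R f(\xi)k_z(\xi)\,d\xi .
\]
In other words,
\begin{equation}\label{Laplace}
Tf(z)=c\,e^{-\beta z^2/2}\int_\R g(\xi)e^{bz\xi}\,d\xi,
\qquad g(\xi)=w(\xi)e^{-\xi^2/4}f(\xi).
\end{equation}
As $g(\xi)e^{R|\xi|}$ is integrable for every $R$, the function $Tf$ is
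entire. By restriction we also regard it as an element of $B(D)$.

\begin{Prop}\label{intertwine}
For $\beta\ne0$ the map $T\colon L^2(\R)\to B(D)$ satisfies
$T\cG_\beta=\cL_\beta T$, is injective, and has dense range.
\end{Prop}

\pf
Comparing exponents we see that
\[
2e^{-\beta/2}\cosh(b\eta)\,E(bz,\eta)
=e^{\beta z}E(bz+b,\eta)+e^{-\beta z}E(bz-b,\eta).
\]
Hence (\ref{OU}) and (\ref{Gauss}) give
\[
\cG_\beta k_z=e^{\beta z}k_{\lambda z+\lambda}+e^{-\beta z}k_{\lambda z-\lambda}.
\]
Integrate this against $f$. The kernel (\ref{Kac}) is symmetric, so by
Fubini's theorem the result is $T\cG_\beta f(z)=\cL_\beta Tf(z)$.

If $Tf$ vanishes on $D$, it vanishes on $\C$. Taking $bz$ imaginary in
(\ref{Laplace}) shows that the Fourier transform of $g$ is zero. Since
$w\neq0$ almost everywhere, $f=0$.

Finally, the function $e_\xi(z)=E(bz,\xi)$ is an element of $B(D)$ which
depends smoothly on $\xi$. Near $\xi=0$ the function $1/w$ is bounded. So for
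small $|s|$ and $\varepsilon>0$ we can choose $f\in L^2(\R)$ with
$cg=\varepsilon^{-1}{\bf 1}_{[s,s+\varepsilon]}$, and then
$Tf=\varepsilon^{-1}\int_s^{s+\varepsilon}e_\xi\,d\xi$. The closure of the
range of $T$ therefore contains $e_s$ for all small $|s|$, and with them the
derivatives at $s=0$, which are $(bz)^ke^{-\beta z^2/2}$, $k\ge0$. These span
a dense subspace, because the polynomials are dense in $B(D)$ and
multiplication by $e^{-\beta z^2/2}$ is invertible.
\qed

\section{Fredholm Alternative and Fourier Inversion}

We use the Fredholm alternative in the following form (see
\cite[Chapter 4]{Rud91}). If an operator $S$ on a Banach space $Y$ is a
nonzero scalar plus a compact operator, then $SY$ is closed and
$\dim\ker S=\dim Y/SY<\infty$.

\begin{Lemma}\label{Fredholm}
Let $A$ and $L$ be compact operators on Banach spaces $X$ and $Y$, and let
$J\colon X\to Y$ be an injective linear map with dense range such that
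$JA=LJ$. Then for $\rho\ne0$ and $n\ge1$ the map $J$ is a bijection from
$\ker(A-\rho)^n$ onto $\ker(L-\rho)^n$. The same holds if, instead, $A$ is a
linear map of a vector space $X$ which has a basis of eigenvectors with
distinct eigenvalues.
\end{Lemma}

\pf
Put $A'=(A-\rho)^n$ and $L'=(L-\rho)^n$. The map $X/A'X\to Y/L'Y$ induced by
$J$ has dense range in a finite dimensional normed space, so it is onto. Thus
\[
\dim\ker L'=\dim Y/L'Y\le\dim X/A'X=\dim\ker A'<\infty .
\]
(For diagonal $A$ the last two dimensions are both $0$ or both $1$.) Since
$J$ maps $\ker A'$ injectively into $\ker L'$, the claim follows.
\qed

To invert $T$ we need an estimate. Let $\beta\neq0$, and say that an entire
function $F$ has {\it growth $a$} if, for some constant $C$,
\[
|F(z)|\le C\exp\left(\tfrac a2|\beta||z|^2+C|z|\right)\qquad(z\in\C).
\]
By (\ref{Ruelle}), $\cL_\beta F$ then has growth $\lambda^2a$. Every $Tf$ has
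growth $1$ by the Cauchy-Schwarz inequality, because for $bz=x+iy$
\[
\|k_z\|_2^2\le c^2e^{y^2-x^2}\int_\R e^{(2|x|+|b|)|\xi|-\xi^2/2}\,d\xi
\le 2e^{x^2+y^2+2|bx|+|\beta|/2}.
\]

\begin{Prop}\label{inversion}
Let $\beta\ne0$ and let $f$ lie in the range of $\cG_\beta$. Then $F=Tf$ has
growth $\lambda^2$, and for almost all $\xi$
\[
w(\xi)f(\xi)=\frac c\pi\int_\C F(u/b)
\exp\left(\xi\bar u-\tfrac14\xi^2-\tfrac12\bar u^2-|u|^2\right)dx\,dy ,
\]
where $u=x+iy$ and the integral converges absolutely.
\end{Prop}

\pf
If $f=\cG_\beta f_1$, then $F=\cL_\beta Tf_1$ has growth $\lambda^2<1$. The
exponential in the integral has modulus at most $e^{|\xi u|-|u|^2/2}$, which
gives absolute convergence. Likewise $F(u/b)e^{u^2/2}$ is integrable in $y$
for each fixed $x$. Fourier inversion in (\ref{Laplace}) therefore yields
\[
\int_\R F(u/b)\,e^{u^2/2-u\xi}\,dy=2\pi c\,g(\xi).
\]
The left side is continuous in $\xi$, so after changing $g$ on a null set
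this holds for all $x$ and $\xi$. Multiply by $e^{\xi^2/4-(2x-\xi)^2/2}$ and
integrate over $x$. On the right we get
$2\pi c\sqrt{\pi/2}\,w(\xi)f(\xi)=\frac\pi c\,w(\xi)f(\xi)$. On the left we get
the stated integral, since $2x=u+\bar u$ implies
\[
\tfrac12u^2-u\xi+\tfrac14\xi^2-\tfrac12(2x-\xi)^2
=\xi\bar u-\tfrac14\xi^2-\tfrac12\bar u^2-|u|^2 .
\]
\qed

\begin{Thm}\label{main}
For every $\beta\in\C$ the operators $\cG_\beta$ and $\cL_\beta$ have the same
spectrum, and each nonzero eigenvalue has the same geometric and the same
algebraic multiplicity for both. If $\beta\ne0$, $\rho\ne0$ and $n\ge1$, then
the following formulas are mutually inverse bijections between the functions
$f\in\ker(\cG_\beta-\rho)^n$ and the functions $F\in\ker(\cL_\beta-\rho)^n$,
all of which are entire:
\begin{enumerate}
\item[{\rm(1)}]
\[
F(z)=(8\pi)^{\frac14}\int_\R w(2\sqrt\pi\,\xi)\,f(2\sqrt\pi\,\xi)
\exp\left(2\sqrt{\pi\beta}\,\xi z-\pi\xi^2-\frac\beta2z^2\right)d\xi,
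\]
\item[{\rm(2)}]
\[
f(\xi)=\frac{(2\pi)^{-\frac14}}{w(\xi)}\int_\C
F\left(\sqrt{\frac\pi\beta}\,z\right)
\exp\left(\sqrt\pi\,\xi\bar z-\frac14\xi^2-\frac\pi2\bar z^2-\pi|z|^2\right)dz .
\]
\end{enumerate}
Here $\sqrt{\pi\beta}=\sqrt\pi\,b$, $\sqrt{\pi/\beta}=\sqrt\pi/b$, and $dz$ is
Lebesgue measure on $\C$.
\end{Thm}

\pf
The spectrum of a compact operator on an infinite dimensional space consists
of $0$ and the nonzero eigenvalues. So it suffices to compare the kernels of
$(\cG_\beta-\rho)^n$ and $(\cL_\beta-\rho)^n$ for $\rho\ne0$.

Let $\beta\ne0$. By Proposition \ref{intertwine} and Lemma \ref{Fredholm},
$T$ is a bijection between these kernels. Formula (1) is $F=Tf$ after the
substitution $\xi\mapsto2\sqrt\pi\,\xi$. Expanding $(\cG_\beta-\rho)^nf=0$
shows that $f$ lies in the range of $\cG_\beta$, and (2) is Proposition
\ref{inversion} with $u=\sqrt\pi\,z$.

Let $\beta=0$. For a polynomial $q$ put $Jq(\xi)=e^{-\xi^2/4}q(\xi)$ and
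$Aq(\xi)=2\int_\R q(\lambda\xi+t)p(t)\,dt$, so that $JA=\cG_0J$ by (\ref{OU}).
The map $J$ is injective. It has dense range in $L^2(\R)$: if $f$ is orthogonal
to the range, then the Fourier transform of $\bar fe^{-\xi^2/4}$ is entire with
zero Taylor series. Both $A$ and $\cL_0$ send $\xi^k$ to $2\lambda^k\xi^k$ plus
terms of lower degree. On polynomials both are therefore diagonalizable with
the simple eigenvalues $2\lambda^k$, $k\ge0$. Apply Lemma \ref{Fredholm} to $J$
and to the inclusion of the polynomials in $B(D)$. It shows that these numbers
are exactly the nonzero eigenvalues of $\cG_0$ and of $\cL_0$, and that they
are algebraically simple.
\qed

Formulas (1) and (2) are those of \cite[Theorem 4.10]{HiMa01}, with two
misprints in the arXiv version of (2) corrected. That version has $\pi z^2$
for $\pi|z|^2$, and it has $\cosh(2\sqrt{\pi\beta}\,\xi)$ for
$w(\xi)^2=\cosh(\sqrt\beta\,\xi)$. The restriction of the formulas to
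$\beta\neq0$ is implicit there, since (2) has no meaning at $\beta=0$. For
$\beta<0$, reading the square root in the kernel as the product
$w(\xi)w(\eta)$ agrees with the proof given there.

\section{Fock Space and the Eigenvalue Zero}\label{Fock}

On $B(D)$ the statement about multiplicities has to exclude $\rho=0$, and
\cite{HiMa02} also relates the eigenfunctions only for $\rho\ne0$. Indeed, with
$P(z)=e^{\beta z^2/2}F(\lambda z)$ we have
\begin{equation}\label{kernel}
\cL_\beta F(z)=e^{-\beta(z^2+1)/2}\big(P(z+1)+P(z-1)\big),
\end{equation}
so $P(z)=e^{i\pi z/2}$ gives an element of $\ker\cL_\beta$. The exception
disappears on the Fock space $\cF_\beta$, $\beta\ne0$, used in the proof of
\cite{HiMa01}. This is the space of entire functions $F(z)=\sum_k a_kz^k$ with
\[
\|F\|^2=\frac{|\beta|}\pi\int_\C|F(z)|^2e^{-|\beta||z|^2}dz
=\sum_{k\ge0}\frac{k!\,|a_k|^2}{|\beta|^k}<\infty .
\]

\begin{Prop}
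Let $\beta\ne0$. Then $\cL_\beta$ is compact on $\cF_\beta$, and for $\rho\ne0$
the kernel of $(\cL_\beta-\rho)^n$ is the same in $\cF_\beta$ as in $B(D)$.
Neither $\cG_\beta$ nor $\cL_\beta|_{\cF_\beta}$ has the eigenvalue $0$. Hence
Theorem \ref{main} also holds for $\cL_\beta|_{\cF_\beta}$, and in that case
all eigenvalues agree with multiplicities.
\end{Prop}

\pf
The Cauchy-Schwarz inequality, applied to the Taylor series, gives
$|F(z)|\le\|F\|e^{|\beta||z|^2/2}$. So $\cL_\beta$ maps the unit ball of
$\cF_\beta$ to functions of growth $\lambda^2$ with a common constant $C$.
Compactness follows from Montel's theorem and dominated convergence. By
Theorem \ref{main} and Proposition \ref{inversion}, every
$F\in\ker(\cL_\beta-\rho)^n$ in $B(D)$ has growth $\lambda^2$ and so lies in
$\cF_\beta$. The opposite inclusion is given by restriction to $\overline D$.

Now let $F$ have growth $1$ and $\cL_\beta F=0$. By (\ref{kernel}),
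$P(z+2)=-P(z)$. Choose a nonreal $\omega$ with
$\Re(\beta\omega^2)+\lambda^2|\beta\omega^2|<0$. This is possible because the
condition is open and holds at $\omega=i/b$. Then $P$ is bounded on the period
strip $[0,2]+\R\omega$, hence on $\C$. By Liouville's theorem $P$ is constant,
so $P=0$ and $F=0$. This applies to every $F\in\cF_\beta$ with $\cL_\beta F=0$.
It also applies to $F=Tf$ if $\cG_\beta f=0$, and then $f=0$ since $T$ is
injective.
\qed

\end{document}
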